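\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}

\begin{document}

\title[Gauge Crossed Products and AF-Embeddings]{Gauge Crossed Products and AF-Embeddings \\ of Cuntz--Pimsner Algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a $C^*$-correspondence over $A$. Schafhauser computed the ordered $K$-theory of $\cO_A(H) \rtimes \T$ for regular $H$. For $A$ AF and $H$ separable, he proved that this crossed product is AF, and that $\cO_A(H)$ embeds in an AF-algebra exactly when it is stably finite. We give short proofs of these results in their original generality. The first two are read off from a matrix model of the crossed product. For the third we do not assume N.~Brown's embedding theorem. We construct the embedding from an explicit sequence of unitaries.
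\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-correspondence $H$ over a $C^*$-algebra $A$ is a Hilbert $A$-module with a left action $\lambda : A \to \mathbb{B}(H)$. It is called \emph{regular}, or row-finite and faithful, when $\lambda$ is injective and takes values in $\K(H)$. The algebra $\cO_A(H)$ of Pimsner \cite{Pimsner} and Katsura \cite{Katsura} is a common generalization of graph algebras and crossed products by $\Z$, and like them it carries a gauge action $\gamma$ of the circle. This note gives simpler proofs of the three theorems of Schafhauser's paper \cite{Schafhauser}. The first two describe the crossed product by $\gamma$.

\begin{theoremA}
For a regular $C^*$-correspondence $H$ over any $C^*$-algebra $A$, there is an isomorphism
\[ K_*(\cO_A(H) \rtimes_\gamma \T) \cong \varinjlim \, (K_*(A), [H]). \]
It is an order isomorphism on $K_0$, and it carries $\hat\gamma_*$ to the automorphism of the limit defined by $[H]$.
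\end{theoremA}

\begin{theoremB}
For a separable $C^*$-correspondence $H$ over an AF-algebra $A$, the algebra $\cO_A(H) \rtimes_\gamma \T$ is AF.
\end{theoremB}

The proofs in \cite{Schafhauser} use the Hao--Ng theorem to present the crossed product as the Cuntz--Pimsner algebra of a skew product. Various subalgebras and corners are then identified by constructing covariant representations and applying the gauge invariant uniqueness theorem, with a separate reduction for degenerate correspondences. We need none of these steps. The regular representation already places the crossed product inside $\cO_A(H) \otimes \K$, and both theorems follow from one matrix computation there (Proposition \ref{prop:columns}).

The subalgebras in that computation have a history going back to Cuntz \cite{Cuntz} and Pimsner \cite{Pimsner}. For regular $H$ they are the copies of the compact operators on Fock space found in \cite{Schafhauser}, and adding them up by extensions follows Katsura's analysis of the fixed point algebra \cite{Katsura}. Albandik and Meyer \cite{AlbandikMeyer} obtain a similar inductive limit for proper product systems. The closest construction is that of Mukohara and Suzuki \cite[Section 2]{MukoharaSuzuki}, who decompose $\cO_A(H) \otimes \K$ using subalgebras with the same multiplication pattern as ours. They rely on Kasparov stabilization and gauge invariant uniqueness, and take $H$ to be faithful, full, non-degenerate, and countably generated.

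Theorems A and B lead up to the following result.

\begin{theoremC}
For a separable $C^*$-correspondence $H$ over an AF-algebra $A$, these conditions are equivalent:
\begin{enumerate}
  \item $\cO_A(H)$ embeds in an AF-algebra;
  \item $\cO_A(H)$ is quasidiagonal;
  \item $\cO_A(H)$ is stably finite.
\end{enumerate}
When $H$ is regular, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
  \item every $x \in K_0(A)$ with $[H]x \leq x$ satisfies $[H]x = x$.
\end{enumerate}
\end{theoremC}

The general embedding theorems proved since \cite{Schafhauser} assume either a faithful trace or the absence of traces (see the survey \cite{Survey}), so they do not cover Theorem C. In \cite{Schafhauser} the embedding is supplied by Brown's theorem on crossed products of AF-algebras by $\Z$ \cite{Brown}. That theorem is a special case of Theorem C and contains its analytic difficulty, so we prove what is needed from it.

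Brown's argument combines a stability lemma of Evans and Kishimoto \cite{EvansKishimoto} for automorphisms with the Rokhlin property, a recursive perturbation of an automorphism and an embedding, and Voiculescu's embedding of a UHF crossed product \cite{Voiculescu}. We keep Brown's preparatory steps, including a lemma of Spielberg \cite{Spielberg}, and replace these three ingredients by a single formula. The formula is an instance of the tower technique of \cite{PimsnerVoiculescu, Voiculescu, EvansKishimoto}; compare \cite[Lemma 2.7]{Brown}. The saving comes from applying it to a norm convergent sequence of cyclic shifts. The towers are then exact, the correcting unitaries can be chosen independently of one another, and the limit already lies in an AF-algebra.

Section \ref{sec:prelim} lists the standard facts we use. Theorems A and B are proved in Section \ref{sec:matrix}, the embedding is built in Section \ref{sec:embedding}, and Theorem C is deduced in Section \ref{sec:finiteness}.

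\begin{notation}
AF-algebras are separable; other $C^*$-algebras need not be. A product $XY$ of subspaces means the closed linear span of the products of their elements. A projection \emph{over} $C$ is a projection in some $M_n(C)$, and $\sim$ is Murray--von Neumann equivalence. We write $\tilde{C}$ for the unitization of $C$, and $e_{i,j}$ for the matrix units of $\K = \K(\ell^2(\Z))$.
\end{notation}

\section{Cuntz--Pimsner Algebras, $K$-Theory, and AF-Algebras}\label{sec:prelim}

We use the following basic properties of $\cO = \cO_A(H)$; see \cite{Katsura}. It is generated by copies of $A$ and $H$, the module operations are given by multiplication in $\cO$, and $\xi^*\eta = \langle \xi, \eta \rangle$ for $\xi, \eta \in H$. There is a $*$-homomorphism $\varphi : \K(H) \to \cO$ with $\varphi(\theta_{\xi,\eta}) = \xi\eta^*$. If $H$ is regular, then
\begin{equation}\label{eq:covariance}
  a = \varphi(\lambda(a)) \in HH^* \qquad (a \in A).
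\end{equation}
The gauge action is given by $\gamma_z(a) = a$ and $\gamma_z(\xi) = z\xi$.

Put $H^0 = A$, and for $k \geq 1$ let $H^k \subseteq \cO$ be the product of $k$ copies of $H$. The relations above give, for $k, d \geq 0$,
\begin{equation}\label{eq:words}
  H^k A = H^k, \qquad H^k H^d \subseteq H^{k+d}, \qquad (H^k)^* H^{k+d} \subseteq H^d.
\end{equation}
Hence the spaces $H^k (H^l)^*$ span a dense subalgebra of $\cO$. Averaging over $\T$ shows that the spectral subspace $\cO_d = \{ x : \gamma_z(x) = z^d x \text{ for all } z \}$ is
\begin{equation}\label{eq:spectral}
  \cO_d = \cspan \{ H^k (H^l)^* : k, l \geq 0, \ k - l = d \}.
\end{equation}

Let $C$ be any $C^*$-algebra and $p \in M(C)$ a projection with $CpC = C$. The inclusion of the \emph{full corner} $pCp$ in $C$ induces an isomorphism on $K_*$ (\cite[Theorem 5.3]{Exel} or \cite[Appendix B]{Katsura}). On $K_0$ it is an order isomorphism, since each projection over $C$ is equivalent to one over $pCp$. This applies to the lower right corner $\iota : A \to L$ of the linking algebra
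\[ L = \K(H \oplus A) = \begin{pmatrix} \K(H) & H \\ H^* & A \end{pmatrix}. \]
For regular $H$, regard $\lambda$ as a map into the upper left corner of $L$. Following \cite{Katsura}, the endomorphism $[H]$ of $K_*(A)$ is determined by
\begin{equation}\label{eq:classH}
  \iota_* \circ [H] = \lambda_*.
\end{equation}
In particular, it is positive on $K_0$.

\begin{remark}
In \cite{Schafhauser}, $[H]$ is defined on $K_0$ by $\operatorname{ind} T \mapsto \operatorname{ind}(T \otimes 1_H)$ for Fredholm operators $T$ between Hilbert $A$-modules, and on $K_1$ by suspension. This is the same map. Indeed, multiplication identifies $H \otimes_\iota L$ with the first row of $L$, which contains $\lambda(A)L$. So $M \otimes_A H \otimes_\iota L \cong M \otimes_\lambda L$ naturally in the Hilbert $A$-module $M$, and \eqref{eq:classH} follows from naturality of the index under $*$-homomorphisms.
\end{remark}

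We also use these classical facts about AF-algebras; see \cite[Chapters III and IV]{Davidson}.
\begin{enumerate}
  \item[(AF1)] Quotients, extensions, and sequential inductive limits of AF-algebras are AF. A separable $C^*$-algebra with a full AF corner is AF, being stably isomorphic to that corner \cite{LBrown}.
  \item[(AF2)] If $B$ is AF, every element of $K_0(B)$ has the form $[p] - [q]$ for projections $p, q$ over $B$, and $[p] = [q]$ implies $p \sim q$. In particular, $[p] = 0$ implies $p = 0$.
  \item[(AF3)] Every countable totally ordered abelian group is the ordered $K_0$-group of a stable AF-algebra \cite{Elliott}.
  \item[(AF4)] Let $B$ and $C$ be AF, with $C$ stable. Every positive homomorphism $K_0(B) \to K_0(C)$ is induced by a $*$-homomorphism. Two $*$-homomorphisms from a finite-dimensional algebra to $C$ that agree on $K_0$ are conjugate by a unitary in $\tilde{C}$.
  \item[(AF5)] If two increasing sequences of finite-dimensional subalgebras have dense unions in $B$, then these unions are conjugate by a unitary in $\tilde{B}$ \cite[Theorem III.3.5]{Davidson}.
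  \item[(AF6)] If $F$ is a finite-dimensional subalgebra of a unital AF-algebra $D$, then $F' \cap D$ is AF, being isomorphic to a finite direct sum of corners of $D$.
\end{enumerate}

\section{A Matrix Model for the Gauge Crossed Product}\label{sec:matrix}

Let $H$ be any $C^*$-correspondence over $A$, and put $B = \cO \rtimes_\gamma \T$. As in \cite{Schafhauser}, the dual automorphism is $\hat\gamma(f)(z) = z^{-1} f(z)$ for $f \in C(\T, \cO)$.

Represent $\cO$ faithfully on a Hilbert space $\mathcal{H}$. The regular representation of $B$ on $L^2(\T, \mathcal{H})$ is faithful, and comes from the covariant pair
\[ (\pi(x)h)(w) = \gamma_w^{-1}(x) h(w), \qquad (U_z h)(w) = h(z^{-1}w). \]
Identify $L^2(\T)$ with $\ell^2(\Z)$ using the basis $(w^j)$, and let $S$ be multiplication by $w^{-1}$. Then $\pi(x) = x \otimes S^d$ for $x \in \cO_d$, and $\int_\T z^j U_z \, dz = 1 \otimes e_{j,j}$. So the function $z \mapsto z^j x$ is represented by $x \otimes e_{j-d,j}$. These functions span a dense subspace of $B$, and therefore
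\begin{equation}\label{eq:model}
  B = \cspan \{ \cO_{j-i} \otimes e_{i,j} : i, j \in \Z \} \subseteq \cO \otimes \K, \qquad \hat\gamma = \operatorname{Ad}(1 \otimes S)|_B.
\end{equation}

For $n \in \Z$, define $\iota_n : A \to B$ by $\iota_n(a) = a \otimes e_{n,n}$, and set
\begin{align*}
  X_n &= \cspan \{ H^k \otimes e_{n-k,n} : k \geq 0 \}, \\
  B_n &= X_n X_n^* = \cspan \{ H^k (H^l)^* \otimes e_{n-k,n-l} : k, l \geq 0 \}.
\end{align*}

\begin{proposition}\label{prop:columns}
Each $B_n$ is a $C^*$-subalgebra of $B$ having $\iota_n(A)$ as a full corner. The $B_n$ span a dense subspace of $B$, and $B_m B_n \subseteq B_n$ whenever $m \leq n$.
\end{proposition}

\begin{proof}
Let $m \leq n$. The product $(H^k \otimes e_{m-k,m})^* (H^l \otimes e_{n-l,n})$ vanishes unless $l = k + n - m$. Thus \eqref{eq:words} gives
\[ X_m X_m^* X_n \subseteq X_m (H^{n-m} \otimes e_{m,n}) \subseteq X_n, \]
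and so $B_m B_n \subseteq B_n$. The case $m = n$ shows that the closed self-adjoint subspace $B_n$ is a $C^*$-algebra.

The projection $1 \otimes e_{n,n}$ multiplies $B_n$ into itself and cuts out the corner $\iota_n(A)$. This corner is full, because $X_n = X_n \iota_n(A) \subseteq B_n$ and $B_n = X_n \iota_n(A) X_n^*$.

Finally, if $k - l = j - i$, then $H^k (H^l)^* \otimes e_{i,j} \subseteq B_{i+k}$. Density now follows from \eqref{eq:spectral} and \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:covariance}, $H^k (H^l)^* = H^k A (H^l)^* \subseteq H^{k+1} (H^{l+1})^*$. Hence $B_n \subseteq B_{n+1}$, and $B = \varinjlim B_n$. Consider the $*$-homomorphism $\rho : L \to B_{n+1}$ given by
\[ \rho \begin{pmatrix} T & \xi \\ \eta^* & a \end{pmatrix} = \varphi(T) \otimes e_{n,n} + \xi \otimes e_{n,n+1} + \eta^* \otimes e_{n+1,n} + a \otimes e_{n+1,n+1}. \]
We have $\rho \circ \iota = \iota_{n+1}$, and $\rho \circ \lambda = \iota_n$ by \eqref{eq:covariance}. Applying $\rho_*$ to \eqref{eq:classH} gives
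\[ (\iota_{n+1})_* \circ [H] = (\iota_n)_* : K_*(A) \to K_*(B_{n+1}). \]
By Proposition \ref{prop:columns}, each $(\iota_n)_* : K_*(A) \to K_*(B_n)$ is an isomorphism, and an order isomorphism on $K_0$. These maps therefore identify the inductive system $(K_*(A), [H])$ with the system of the groups $K_*(B_n)$. Continuity of ordered $K$-theory gives the required isomorphism. Since $\hat\gamma \circ \iota_n = \iota_{n-1}$, we also have
\begin{equation}\label{eq:intertwine}
  \hat\gamma_* \circ (\iota_n)_* = (\iota_n)_* \circ [H] : K_*(A) \to K_*(B)
\end{equation}
for all $n$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem B]
Each $B_n$ is separable and has a full corner isomorphic to $A$, so it is AF. We show by induction on $n \geq m$ that $B_m + \cdots + B_n$ is an AF-algebra. Suppose $C = B_m + \cdots + B_{n-1}$ is one. Since $C B_n \subseteq B_n$, the sum $C + B_n$ is a $C^*$-algebra containing $B_n$ as an ideal, with quotient $C / (C \cap B_n)$. It is AF by (AF1). The algebras $B_{-n} + \cdots + B_n$ increase and have dense union in $B$, so $B$ is AF.
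\end{proof}

\section{Embedding Crossed Products by the Integers}\label{sec:embedding}

In this section $B$ is any AF-algebra, and $\beta$ is an automorphism of $B$ such that
\begin{equation}\label{eq:star}\tag{$*$}
  x \in K_0(B) \text{ and } \beta_* x \leq x \quad \Longrightarrow \quad \beta_* x = x.
\end{equation}
We first make $\beta$ locally inner in a larger algebra. This step comes from \cite[Lemma 1.14]{Spielberg} and \cite[Section 3]{Brown}; the proof is short, and we include it.

\begin{lemma}\label{lem:local}
There is a unital AF-algebra $D \supseteq B$ with the following property. For each finite-dimensional subalgebra $F \subseteq B$, some unitary $u \in D$ satisfies $ubu^* = \beta(b)$ for all $b \in F$.
\end{lemma}

\begin{proof}
Let $V = \Q \otimes \operatorname{coker}(1 - \beta_*)$, and let $\theta : K_0(B) \to V$ be the natural map. Suppose $p$ is a projection over $B$ with $\theta[p] = 0$. Then $m[p] = x - \beta_* x$ for some $m \geq 1$ and $x \in K_0(B)$, so $m[p] = 0$ by \eqref{eq:star}, and $p = 0$ by (AF2).

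It follows that the non-negative rational multiples of the elements $\theta[p]$ form a convex cone $P_0$ which is \emph{pointed}, meaning $P_0 \cap -P_0 = \{0\}$. By Zorn's lemma, $P_0$ lies in a maximal pointed convex cone $P \subseteq V$. If $v \notin -P$, then $P + \Q_{\geq 0} v$ is still pointed, so $v \in P$. Thus $P$ totally orders the countable group $V$.

By (AF3) and (AF4), there are a stable AF-algebra $C$ with $K_0(C) = (V, P)$ and a $*$-homomorphism $f : B \to C$ with $f_* = \theta$. As $f$ kills no non-zero projection, it is isometric on finite-dimensional subalgebras, and hence on $B$. Since $\theta \circ \beta_* = \theta$, (AF4) shows that $f|_F$ and $f \circ \beta|_F$ are conjugate in $\tilde{C}$. Take $D = \tilde{C}$ and identify $B$ with $f(B)$.
\end{proof}

The unitaries in Lemma \ref{lem:local} need not converge as $F$ grows. We will tensor them with the following shifts and then conjugate them into a Cauchy sequence. Let $M_{2^\infty}$ denote the UHF algebra $M_2 \otimes M_2 \otimes \cdots$.

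\begin{lemma}\label{lem:shifts}
There are unitaries $s_n \in M_{2^\infty}$, $n \geq 1$, such that $\|s_{n+1} - s_n\| \leq \pi 2^{-n}$ and $\operatorname{Ad} s_n$ cyclically permutes $2^n$ orthogonal projections with sum $1$.
\end{lemma}

\begin{proof}
Take $s_n = \bigotimes_{m=1}^n \operatorname{diag}(1, e^{2\pi i/2^m}) \in M_{2^n}$. Then $\|s_{n+1} - s_n\| = |e^{\pi i/2^n} - 1|$. By binary expansion, the eigenvalues of $s_n$ are the $2^n$-th roots of unity, each occurring once. So $s_n$ is unitarily equivalent in $M_{2^n}$ to the cyclic shift.
\end{proof}

\begin{theorem}[Brown]\label{thm:embedding}
If \eqref{eq:star} holds, then $B \rtimes_\beta \Z$ embeds in an AF-algebra.
\end{theorem}

\begin{proof}
Let $F_1 \subseteq F_2 \subseteq \cdots$ be finite-dimensional subalgebras with dense union in $B$. Composing $\beta$ with an inner automorphism changes neither $\beta_*$ nor the crossed product. So by (AF5), applied to $(F_n)$ and $(\beta(F_n))$, we may assume $\beta(\bigcup F_n) = \bigcup F_n$. After passing to a subsequence,
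\begin{equation}\label{eq:nest}
  \beta^k(F_n) \subseteq F_{n+1} \qquad (|k| \leq 2^n).
\end{equation}
Take $D$ from Lemma \ref{lem:local}, and choose unitaries $u_n \in D$ implementing $\beta$ on $F_{n+2}$. We claim that there are unitaries $z_n \in D \otimes M_{2^\infty}$ commuting with $F_n \otimes 1$ such that
\begin{equation}\label{eq:claim}
  \| z_n (u_{n+1} \otimes s_{n+1}) z_n^* - u_n \otimes s_n \| \leq (2\pi + 1) 2^{-n}.
\end{equation}

Fix $n$, and write $N = 2^n$, $u = u_n$, and $v = u_{n+1}$. By \eqref{eq:nest} and induction on $k$,
\begin{equation}\label{eq:powers}
  u^k b u^{-k} = \beta^k(b) = v^k b v^{-k} \qquad (b \in F_{n+1}, \ 0 \leq k \leq N).
\end{equation}
Thus $u^{-N} v^N$ belongs to $F_{n+1}' \cap D$. By (AF6), it is within $1/N$ of a unitary of finite spectrum in that algebra. Taking an $N$-th root of the latter gives a unitary $r \in F_{n+1}' \cap D$ with
\[ \|r - 1\| \leq \pi/N \qquad \text{and} \qquad \|r^N - u^{-N} v^N\| \leq 1/N. \]
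Let $p_0, \ldots, p_{N-1}$ be the projections from Lemma \ref{lem:shifts}, so that $s_n p_k s_n^* = p_{k+1}$ with indices modulo $N$. Define unitaries
\[ y_k = u^k r^k v^{-k} \quad (0 \leq k \leq N), \qquad z_n = \sum_{k=0}^{N-1} y_k \otimes p_k. \]

If $b \in F_n$, then $b' = \beta^{-k}(b)$ lies in $F_{n+1}$ and so commutes with $r$. By \eqref{eq:powers}, $v^{-k} b v^k = b'$ and $u^k b' u^{-k} = b$. Hence $y_k b y_k^* = b$, and $z_n$ commutes with $F_n \otimes 1$.

Next, $y_{k+1} v y_k^* = u^{k+1} r u^{-k}$ is within $\pi/N$ of $u$ for $0 \leq k < N$. Since $y_0 = 1$ and $\|y_N - 1\| \leq 1/N$, the element $y_0 v y_{N-1}^*$ is within $(\pi + 1)/N$ of $u$. Therefore
\[ z_n (v \otimes s_n) z_n^* - u \otimes s_n = (1 \otimes s_n) \sum_{k=0}^{N-1} \big( y_{(k+1) \bmod N} \, v \, y_k^* - u \big) \otimes p_k \]
has norm at most $(\pi + 1)/N$. Together with $\|s_{n+1} - s_n\| \leq \pi/N$, this proves \eqref{eq:claim}.

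Now put $t_n = z_1 \cdots z_{n-1}$. The norm limits
\[ w = \lim_n t_n (u_n \otimes s_n) t_n^* \qquad \text{and} \qquad \psi(b) = \lim_n t_n (b \otimes 1) t_n^* \quad (b \in B) \]
exist: the first by \eqref{eq:claim}, and the second because the sequence is eventually constant when $b \in \bigcup F_n$. So $w$ is a unitary and $\psi : B \to D \otimes M_{2^\infty}$ is an isometric $*$-homomorphism. Since $u_n b u_n^* \to \beta(b)$, we have $w \psi(b) w^* = \psi(\beta(b))$.

Let $\zeta \in C(\T)$ be the identity function. The covariant pair $(\psi \otimes 1, w \otimes \zeta)$ defines a $*$-homomorphism
\[ \Psi : B \rtimes_\beta \Z \to D \otimes M_{2^\infty} \otimes C(\T) \]
which intertwines the dual action with rotation of $\T$. Averaging a non-zero positive element of $\ker \Psi$ over the dual action would give a non-zero element of $B \cap \ker \Psi = \ker \psi$. So $\Psi$ is injective. Finally, $\T$ is a continuous image of the Cantor set $\Omega$, so the codomain of $\Psi$ embeds in the AF-algebra $D \otimes M_{2^\infty} \otimes C(\Omega)$.
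\end{proof}

\section{Finiteness of Cuntz--Pimsner Algebras}\label{sec:finiteness}

It remains to combine the last two sections. The use of Takai duality is as in \cite{Schafhauser}, and the argument with projections is that of \cite[Section 3]{Brown}.

\begin{proof}[Proof of Theorem C]
Let $B = \cO \rtimes_\gamma \T$, which is AF by Theorem B, and let $\beta = \hat\gamma$. The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) hold for all $C^*$-algebras. If \eqref{eq:star} holds, then $B \rtimes_\beta \Z$ embeds in an AF-algebra by Theorem \ref{thm:embedding}. Takai duality \cite{Takai} gives $B \rtimes_\beta \Z \cong \cO \otimes \K$, so \eqref{eq:star} implies (1).

To see that (3) implies \eqref{eq:star}, suppose $\beta_* x \leq x$. Write $x = [p] - [q]$ and $x - \beta_* x = [e]$ with projections $p, q, e$ over $B$. By (AF2),
\[ p \oplus \beta(q) \sim \beta(p) \oplus q \oplus e. \]
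By \eqref{eq:model}, $\beta$ is implemented by a unitary multiplier of $\cO \otimes \K$. Hence $p \oplus q \sim p \oplus q \oplus e$ over $\cO \otimes \K$, and stable finiteness forces $e = 0$. Thus (1), (2), (3), and \eqref{eq:star} are equivalent.

Now let $H$ be regular. Assume \eqref{eq:star}, and suppose $x \in K_0(A)$ satisfies $x - [H]x = [e]$ for a projection $e$ over $A$. Put $y = (\iota_0)_* x \in K_0(B)$. By \eqref{eq:intertwine}, $y - \beta_* y = [\iota_0(e)]$, and this class vanishes by \eqref{eq:star}. Then $\iota_0(e) = 0$ by (AF2), so $e = 0$. This proves (4).

Conversely, assume (4), and suppose $y \in K_0(B)$ satisfies $\beta_* y \leq y$. By the proof of Theorem A, $y = (\iota_n)_* x$ for some $n$ and some $x \in K_0(A)$, and
\[ (\iota_n)_* (x - [H]x) = y - \beta_* y \geq 0. \]
Positivity in the inductive limit means that $[H]^k (x - [H]x) \geq 0$ for some $k \geq 0$. Applying (4) to $[H]^k x$ gives $[H]^k (x - [H]x) = 0$. Therefore
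\[ y - \beta_* y = (\iota_{n+k})_* [H]^k (x - [H]x) = 0, \]
which proves \eqref{eq:star}.
\end{proof}

\end{document}
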